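\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\El}{\mathsf{El}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Strict arithmetic of univalent universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homotopy type theory, univalent universe, dependent sum, dependent
product, polynomial monad, strictification, $\infty$-topos}

\begin{abstract}
In every Grothendieck $\infty$-topos, we construct a model of homotopy type
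theory in which dependent sums are judgmentally associative and unital, and in
which currying and the unit laws for dependent products are judgmental. In
$\infty$-toposes of presheaves the same holds for the laws of ordinal
arithmetic that involve binary sums.

We then show that univalence allows no more: every further polynomial identity
between types, and each of the remaining high school identities, is
inconsistent with these laws.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dependent sums and products are basic operations of logic, topos theory and
homotopy theory. They obey familiar laws, such as associativity and currying.
In Martin-L\"of type theory these laws are isomorphisms of types, and not
judgmental equalities.

Awodey and Newstead~\cite{AN} showed that, in a model of type theory, the type
formers $1$ and $\Sigma$ make the universal family a polynomial pseudomonad,
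and that $\Pi$ makes it a pseudoalgebra. Strictness of these two structures
amounts to the laws being judgmental. Aberl\'e and Spivak~\cite{AS} showed that
univalence gives the monad laws up to paths. Judgmental monad laws are of
interest because they need no higher coherence data; Finster, Allioux and
Sozeau~\cite{FAS} postulate a universe of strict polynomial monads for this
reason.

This raises the following problem: which laws of the arithmetic of types can be
judgmental in a \emph{univalent} universe, and do they hold in the intended
models, namely simplicial sets~\cite{KL} and Grothendieck
$\infty$-toposes~\cite{Shulman}? There are real obstructions, since univalence
turns an equation between variable types into an equation between
automorphisms. One positive case is easy. Voevodsky's simplicial universe
consists of well-ordered fibrations, and the lexicographic order makes its sums
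strictly associative. But sets of functions have no such order, and the
universes of~\cite{Shulman} are not of this form. We know of no earlier result
for products, or for sums in a general $\infty$-topos.

We consider two lists of laws, see definition~\ref{laws}. The
\emph{multiplicative} laws concern $1$, $\Sigma$ and $\Pi$; the \emph{additive}
laws involve also $0$ and $+$. Together they are the dependent forms of the
usual laws of ordinal arithmetic. Assuming enough inaccessible cardinals, we
prove that:
\begin{itemize}
\item[-] homotopy type theory with the multiplicative laws has a model in every
Grothendieck $\infty$-topos (theorem~\ref{main});
\item[-] with both lists of laws, it has a model in every $\infty$-topos of
presheaves, and in particular in spaces (theorem~\ref{main});
\item[-] an identity in $0,1,+,\times$ either follows from these laws or is
inconsistent with them, and the identity $(XY)^Z=X^ZY^Z$ is inconsistent with
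them (theorem~\ref{max} and corollary~\ref{tarski}).
\end{itemize}

The models are built in three steps. We first equip a type with a way of
forming sums indexed by it, so that associativity becomes associativity of
composition. This is a dependent version of Cayley's argument, as used for
monoidal categories in~\cite{JS}.

Products cannot be treated in the same way, because a product type must in turn
be equipped with a way of forming products. We break this circle with an
infinite tower of operations, each acting on the stage below. The same rise in
level occurs in the exponentiation of Church numerals, \emph{cf.}~\cite{Hancock}.

The resulting universe is too large to be a type. In the last step we cut out
of it a cumulative hierarchy of small subuniverses, and prove that they are
fibrant and univalent.

\section{Preliminaries}

Throughout, $\cE$ is the category of presheaves of sets on a small category
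$\cC$. We regard a map $X\to\Gamma$ as a family of sets indexed by $\Gamma$,
and we use the internal language of $\cE$. Constructions written in this
language commute with pullback.

We call a map \emph{trivial} if it has the right lifting property with respect
to all monomorphisms. It suffices to test this on the \emph{generating
monomorphisms} $S\subset T$, where $T$ is a quotient of a representable
presheaf~\cite[\S1.2]{Cisinski}. Trivial maps have sections, and they are stable
under pullback, composition and limits of countable towers.

\begin{lemma}\label{sections}
Let $Z\to T$ be trivial and let $T\to\Gamma$ be any map. Then the object of
sections $\prod_T Z\to\Gamma$ is trivial. If $t$ is a section of $T\to\Gamma$
and $z:\Gamma\to Z$ lifts $t$, then the subobject of sections taking the value
$z$ at $t$ is also trivial over $\Gamma$.
\end{lemma}

\begin{proof}
Let $S\subset S'$ be a monomorphism over $\Gamma$. By adjunction, a lifting
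problem for it becomes a lifting problem against $Z\to T$. In the first case
this problem is for $S\times_\Gamma T\subset S'\times_\Gamma T$. In the second
case it is for $(S\times_\Gamma T)\cup t(S')\subset S'\times_\Gamma T$. Both are
monomorphisms.
\end{proof}

Given a family $\El\to W$ and a family $X\to\Gamma$, we write
\[
K_W(X)=\{(b,e)\mid b\in W,\ e:\El(b)\xrightarrow{\sim}X\}
\]
for the family over $\Gamma$ of \emph{codes} of $X$. Here $e$ is an isomorphism.

\begin{definition}
Let $\cS$ be a class of maps stable under pullback. We say that $W$ is
\emph{universal} for $\cS$ if $\El\to W$ belongs to $\cS$ and
$K_W(X)\to\Gamma$ is trivial for every $X\to\Gamma$ in $\cS$.
\end{definition}

In other words, a classifying map given over a subobject always extends. This
is the \emph{realignment} property, see~\cite{KL,OP,GSS}.

A map is \emph{$\kappa$-small} if its fibres, computed objectwise, have
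cardinality less than $\kappa$. In a model category as below, a fibration
$\El\to W$ has an object of equivalences $\Eq(W)\to W\times W$, whose formation
commutes with pullback. The fibration is \emph{univalent} if $W\to\Eq(W)$ is a
weak equivalence. This condition expresses the univalence axiom,
see~\cite[\S3]{KL}. We use the following result.

\begin{theorem}[{\cite[\S\S5, 6, 8, 11]{Shulman}}]\label{shulman}
Every Grothendieck $\infty$-topos is presented by a left exact localization
$\cE$ of the injective model structure on simplicial presheaves over a small
simplicial category. For an $\infty$-topos of presheaves no localization is
needed. For every sufficiently large inaccessible cardinal $\kappa$, the class
$\cS_\kappa$ of $\kappa$-small fibrations of $\cE$ has the following properties:
\begin{itemize}
\item[-] it is stable under dependent sums, dependent products and fibred path
objects, and the latter interpret identity types, with function extensionality;
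\item[-] it admits a universal family $\El\to V_\kappa$ which is univalent and
has a fibrant base.
\end{itemize}
\end{theorem}

The underlying category of such an $\cE$ is a category of presheaves of sets.
Its cofibrations are the monomorphisms, so its trivial fibrations are the
trivial maps.

\section{Arithmetic laws}

By \emph{homotopy type theory} we mean Martin-L\"of type theory with $1$,
$\Sigma$, $\Pi$ and their $\eta$-rules, identity types, function extensionality,
and a cumulative sequence $U_0:U_1:\cdots$ of univalent universes closed under
the type formers~\cite{HoTT}. The inclusions between universes commute strictly
with the type formers. When the additive laws are considered, the theory also
has an empty type $0$ and binary sums. We write $\equiv$ for judgmental
equality, and $A\times B$ for $\sum_{x:A}B$.

\begin{definition}\label{laws}
The \emph{multiplicative laws} are
\begin{align*}
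\textstyle\sum_{x:1}B(x)&\equiv B(*), \tag{M1}\\
\textstyle\sum_{x:A}1&\equiv A, \tag{M2}\\
\textstyle\sum_{z:\sum_{x:A}B(x)}C(z)&\equiv
  \textstyle\sum_{x:A}\sum_{y:B(x)}C(x,y), \tag{M3}\\
\textstyle\prod_{x:1}B(x)&\equiv B(*), \tag{M4}\\
\textstyle\prod_{x:A}1&\equiv 1, \tag{M5}\\
\textstyle\prod_{z:\sum_{x:A}B(x)}C(z)&\equiv
  \textstyle\prod_{x:A}\prod_{y:B(x)}C(x,y). \tag{M6}
\end{align*}
The \emph{additive laws} are
\begin{align*}
0+A&\equiv A\equiv A+0, \tag{A1}\\
(A+B)+C&\equiv A+(B+C), \tag{A2}\\
\textstyle\sum_{x:0}B(x)&\equiv 0\equiv\textstyle\sum_{x:A}0, \tag{A3}\\
\textstyle\sum_{z:A+B}C(z)&\equiv
  \textstyle\sum_{x:A}C(\mathsf{inl}\,x)+\sum_{y:B}C(\mathsf{inr}\,y), \tag{A4}\\
\textstyle\prod_{x:0}B(x)&\equiv 1, \tag{A5}\\
\textstyle\prod_{z:A+B}C(z)&\equiv
  \textstyle\prod_{x:A}C(\mathsf{inl}\,x)\times\prod_{y:B}C(\mathsf{inr}\,y).
  \tag{A6}
\end{align*}
Each law is imposed on types and on elements of the universes. Each law also
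asserts that the canonical map between its two sides is judgmentally the
identity.
\end{definition}

For example, (M3) includes $((a,b),c)\equiv(a,(b,c))$, and (M6) includes
$f(a,b)\equiv f(a)(b)$.

\section{Rigid species}\label{species}

The aim of this section is to reduce equalities between types to equalities
between structures on sets. No homotopy theory is involved until
section~\ref{sub}.

We fix a class $\cS$ of maps of $\cE$ which contains the isomorphisms and is
stable under pullback, dependent sums and dependent products. We fix a
universal family $\El\to V$ for $\cS$, and write $K=K_V$. We call $\cS$
\emph{additive} if it contains the maps $\emptyset\to\Gamma$ and is stable under
binary coproducts over a base.

\begin{definition}
A \emph{species} $M$ associates to each family $X\to\Gamma$ a family
$M(X)\to\Gamma$, and functorially to each pullback square a pullback square over
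the same map of bases. In particular, elements of $M(X)$ can be transported
along bijections. We say that $M$ is:
\begin{itemize}
\item[-] \emph{rigid} if it is equipped with a natural map $r:M\to K$;
\item[-] \emph{ample} if $M(X)\to\Gamma$ is trivial whenever $X\to\Gamma$
belongs to $\cS$.
\end{itemize}
\end{definition}

The species $K$ is rigid and ample. For a rigid species $M$, put
\[
\Omega_M=\{(b,\lambda)\mid b\in V,\ \lambda\in M(\El(b)),\
r(\lambda)=(b,\mathrm{id})\}.
\]
For $A=(b,\lambda)$ in $\Omega_M$ we write $\El(A)=\El(b)$ and
$\lambda_A=\lambda$.

\begin{lemma}\label{classify}
Let $M$ be rigid. For every $\lambda\in M(X)$ there is a unique pair $(A,e)$,
with $A\in\Omega_M$ and $e:\El(A)\xrightarrow{\sim}X$, such that $e$ transports
$\lambda_A$ to $\lambda$. If $M$ is also ample, then $\Omega_M$ is universal for
$\cS$.
\end{lemma}

\begin{proof}
If $A=(b,\lambda_A)$ and $e$ are as required, naturality of $r$ gives
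$r(\lambda)=(b,e)$, and $\lambda_A$ is the transport of $\lambda$ along
$e^{-1}$. Conversely, these formulas define such a pair. Hence
$M(X)\cong K_{\Omega_M}(X)$. The family $\El\to\Omega_M$ is a pullback of
$\El\to V$, so it belongs to $\cS$. The last assertion follows.
\end{proof}

We say that $(A,e)$ \emph{classifies} $\lambda$.

\begin{definition}
A \emph{type former} $1$, $\Sigma$, $\Pi$, $0$ or $+$ on a species $M$ is
respectively:
\begin{itemize}
\item[-] a global element of $M(1)$;
\item[-] a natural map $M(X)\times\prod_{x\in X}M(Y_x)\to M(\sum_x Y_x)$;
\item[-] a natural map $M(X)\times\prod_{x\in X}M(Y_x)\to M(\prod_x Y_x)$;
\item[-] a global element of $M(\emptyset)$;
\item[-] a natural map $M(X)\times M(Y)\to M(X+Y)$.
\end{itemize}
A law of definition~\ref{laws} \emph{holds in $M$} if the canonical bijection
between the two underlying sets transports one side to the other. A \emph{sum
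structure} on $M$ consists of type formers $1,\Sigma,0,+$ satisfying
(M1)--(M3) and (A1)--(A4).
\end{definition}

\begin{lemma}\label{descend}
Type formers on a rigid species $M$ induce type formers on the universe
$\El\to\Omega_M$. Every law which holds in $M$ holds strictly in $\Omega_M$,
including its assertion on the canonical map.
\end{lemma}

\begin{proof}
For $A\in\Omega_M$ and $B:\El(A)\to\Omega_M$, define $\Sigma(A,B)$ together with
a bijection $\El(\Sigma(A,B))\cong\sum_x\El(B_x)$ as the pair classifying
$\Sigma(\lambda_A,(\lambda_{B_x})_x)$. This bijection provides pairing and
projections, with their $\beta$- and $\eta$-rules. The other type formers are
defined in the same way. They are maps of $\cE$, so they commute strictly with
substitution.

By naturality, an iterated expression in $\Omega_M$ classifies the
corresponding iterated expression in $M$. Let $(A,e)$ and $(A',e')$ classify the
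two sides of a law, and let $\theta$ be the canonical bijection. If the law
holds in $M$, then $(A,\theta e)$ classifies the second side as well. Uniqueness
gives $A=A'$ and $e'^{-1}\theta e=\mathrm{id}$.
\end{proof}

\section{Cayley's argument}\label{cayley}

We now construct a rigid and ample species with a sum structure. In this
section and the next we assume that $\cS$ is additive. The general case is
obtained by omitting $0$ and $+$, see remark~\ref{nonadditive}.

\begin{lemma}\label{monoid}
There is a rigid and ample species $N$ with type formers $0$ and $+$ satisfying
\textup{(A1)} and \textup{(A2)}.
\end{lemma}

\begin{proof}
Put $N(X)=\prod_{b\in V}K(X+\El(b))$. This species is ample by
lemma~\ref{sections}. For $a\in N(X)$ and $\lambda=(b,e)\in K(Y)$, let
$a(\lambda)\in K(X+Y)$ be the transport of $a(b)$ along $\mathrm{id}+e$. Define
\[
0(\lambda)=\lambda,\qquad (a+a')(\lambda)=a(a'(\lambda)),
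\]
using the bijections $\emptyset+Y\cong Y$ and $(X+X')+Y\cong X+(X'+Y)$. The laws
hold because composition is associative and unital. Finally, choose a global
element $\lambda_\emptyset$ of $K(\emptyset)$ and put
$r(a)=a(\lambda_\emptyset)\in K(X+\emptyset)\cong K(X)$.
\end{proof}

The next construction will be used for both sums and products. Let
$(\mathbf{O},\circ,I)$ denote either $(\sum,+,\emptyset)$ or $(\prod,\times,1)$.
In both cases there are canonical bijections
\begin{equation}\label{can}
\begin{gathered}
\mathbf{O}_{\emptyset}Y\cong I,\qquad \mathbf{O}_{1}Y\cong Y,\qquad
\mathbf{O}_{X}I\cong I,\\
\mathbf{O}_{X+X'}Y\cong\mathbf{O}_XY\circ\mathbf{O}_{X'}Y,\qquad
\mathbf{O}_{\sum_xX'_x}Y\cong\mathbf{O}_{x\in X}\mathbf{O}_{X'_x}Y,
\end{gathered}
\end{equation}
which we leave implicit.

Let $M$ be a rigid species with a global element $\varepsilon\in M(I)$ and a
natural product $\circ:M(Y)\times M(Y')\to M(Y\circ Y')$ which is associative
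with unit $\varepsilon$.

\begin{definition}\label{op}
An \emph{$\mathbf{O}$-operation} on $M$ of arity $X$ is an element
\[
o\in\prod_{B:X\to\Omega_M}M\bigl(\mathbf{O}_{x\in X}\El(B_x)\bigr).
\]
Let $\lambda=(\lambda_x\in M(Y_x))_{x\in X}$ be any family, and let $(B_x,e_x)$
classify $\lambda_x$. We write $o(\lambda)\in M(\mathbf{O}_xY_x)$ for the
transport of $o(B)$ along $\mathbf{O}_xe_x$. The operation is \emph{normalized}
if it sends the constant family $\varepsilon$ to $\varepsilon$. Normalized
operations form a species $\Op_{\mathbf{O}}(M)$.
\end{definition}

By lemma~\ref{classify}, the rule $\lambda\mapsto o(\lambda)$ commutes with
bijections of the sets $Y_x$, and every rule with this property comes from a
unique operation.

\begin{proposition}\label{sum}
The species $\Op_{\mathbf{O}}(M)$ carries a sum structure. It is ample if $M$ is
ample.
\end{proposition}

\begin{proof}
Using \eqref{can}, define
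\begin{equation}\label{formulas}
\begin{aligned}
1(\lambda)&=\lambda_*, &
\Sigma(o,o')(\lambda)&=o\bigl((o'_x(\lambda_{x,-}))_{x\in X}\bigr),\\
0(\lambda)&=\varepsilon, &
(o+\tilde o)(\lambda)&=o(\lambda|_X)\circ\tilde o(\lambda|_{\tilde X}).
\end{aligned}
\end{equation}
Here $o$, $o'_x$ and $\tilde o$ have arities $X$, $X'_x$ and $\tilde X$. These
operations are normalized, since the given ones are and
$\varepsilon\circ\varepsilon=\varepsilon$.

We check the laws by evaluating at a family $\lambda$. In each case the
bijections used on the two sides only rebracket tuples, and they agree on every
element. Laws (M1) and (M2) are immediate from the formula for $1$. Both sides
of (M3) give
\[
o\Bigl(\bigl(o'_x\bigl((o''_{x,y}(\lambda_{x,y,-}))_y\bigr)\bigr)_x\Bigr).
\]
Laws (A1) and (A2) are the unit and associativity laws for $\circ$. For (A3),
we have $\Sigma(0,o')(\lambda)=\varepsilon$ by definition, and
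$\Sigma(o,0)(\lambda)=o((\varepsilon)_x)=\varepsilon$ because $o$ is
normalized. Both sides of (A4) give
\[
o\bigl((o'_x(\lambda_{x,-}))_{x\in X}\bigr)\circ
\tilde o\bigl((o'_x(\lambda_{x,-}))_{x\in\tilde X}\bigr).
\]

Suppose that $M$ is ample and that $X\to\Gamma$ belongs to $\cS$. Over
$T=\Omega_M^X$, the family $\mathbf{O}_x\El(B_x)$ belongs to $\cS$. So
$Z=M(\mathbf{O}_x\El(B_x))$ is trivial over $T$. A normalized operation is a
section of $Z\to T$ with a prescribed value at one section of $T\to\Gamma$, and
lemma~\ref{sections} applies.
\end{proof}

\begin{corollary}\label{M0}
The species $M_0=\Op_{\sum}(N)$ is rigid and ample, and it carries a sum
structure.
\end{corollary}

\begin{proof}
Only rigidity remains. Choose a global element $\nu$ of $N(1)$. An operation $o$
of arity $X$ gives an element $o((\nu)_x)$ of $N(\sum_X1)\cong N(X)$, to which
we apply $r:N\to K$.
\end{proof}

\section{Strict dependent products}\label{products}

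In this section we add the type former $\Pi$. Observe that a sum structure gives
a product $\mu\times\mu'=\Sigma(\mu,(\mu')_x)$, which is associative with unit
$1$ by (M1)--(M3). So $\Op_{\prod}(M)$ is defined for every rigid species $M$
with a sum structure.

\begin{definition}\label{tower}
Starting from $M_0$, we define a tower of species
\[
\cdots\xrightarrow{\ \tau\ }M_2\xrightarrow{\ \tau\ }M_1
\xrightarrow{\ \tau\ }M_0 .
\]
Put $M_1=M_0\times\Op_{\prod}(M_0)$. For $n\ge1$, let $M_{n+1}(X)$ consist of
the pairs
\[
(\mu,p)\in M_n(X)\times\Op_{\prod}(M_n)(X)
\]
such that, writing $\mu=(\mu',p')$ with $p'\in\Op_{\prod}(M_{n-1})(X)$, we have
\begin{equation}\label{lift}
\tau(p(\lambda))=p'(\tau\lambda)
\quad\text{for all families }\lambda=(\lambda_x\in M_n(Y_x))_{x\in X}.
\end{equation}
In each case $\tau$ is the first projection.
\end{definition}

The next lemma, proved along with the recursion, shows that this definition
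makes sense.

\begin{lemma}\label{steps}
Each $M_n$ is rigid and carries a sum structure, and the maps $\tau$ preserve
these structures. If $X\to\Gamma$ belongs to $\cS$, then
$\tau:M_{n+1}(X)\to M_n(X)$ is trivial.
\end{lemma}

\begin{proof}
Rigidity comes from the projection to $M_0$. By induction and
proposition~\ref{sum}, the product $M_n\times\Op_{\prod}(M_n)$ has a
componentwise sum structure. The formulas \eqref{formulas} use only composition
of operations and the type formers $1$ and $\times$ of $M_n$. For $n\ge1$ the
map $\tau:M_n\to M_{n-1}$ preserves $1$ and $\times$, so these formulas preserve
condition \eqref{lift}. Hence the sum structure restricts to $M_{n+1}$, and the
first projection preserves it.

The map $M_1(X)\to M_0(X)$ is a pullback of $\Op_{\prod}(M_0)(X)\to\Gamma$,
which is trivial by proposition~\ref{sum}. Now let $n\ge1$. We work over the
base $\Gamma'=M_n(X)$, with generic element $(\mu',p')$. Let $T=\Omega_{M_n}^X$
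over $\Gamma'$, with generic element $B$, and let $P=\prod_x\El(B_x)$. The
family $P\to T$ belongs to $\cS$, so by induction $M_n(P)\to M_{n-1}(P)$ is
trivial. Let $Z\to T$ be its pullback along the section
$p'((\tau\lambda_{B_x})_x)$.

The sections of $Z\to T$ are exactly the operations $p$ satisfying \eqref{lift}.
At the constant family $1$, the element $1\in M_n(1)$ lies in $Z$, because $p'$
is normalized and $\tau(1)=1$. Thus $M_{n+1}(X)\to\Gamma'$ is the object of
sections of a trivial map with one prescribed value. It is trivial by
lemma~\ref{sections}.
\end{proof}

\begin{proposition}\label{M}
The species $M=\lim_nM_n$ is rigid and ample. It carries type formers
$1,\Sigma,\Pi,0,+$ satisfying all the laws of definition~\ref{laws}.
\end{proposition}

\begin{proof}
By corollary~\ref{M0} and lemma~\ref{steps}, $M$ is rigid and ample and has a
sum structure. For $\mu\in M(X)$, write $\mu_n$ for its image in $M_n(X)$, and
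write $\mu_{n+1}=(\mu_n,p^\mu_n)$. For a family $\lambda=(\lambda_x\in M(Y_x))_x$
put
\[
\Pi(\mu,\lambda)_n=p^\mu_n\bigl((\lambda_{x,n})_x\bigr)
\in M_n\Bigl(\prod_xY_x\Bigr).
\]
By \eqref{lift} these elements are compatible, so they define an element
$\Pi(\mu,\lambda)$ of $M(\prod_xY_x)$.

The map $\mu\mapsto p_n^\mu$ from $M$ to $\Op_{\prod}(M_n)$ preserves the sum
structures. The four formulas \eqref{formulas}, taken for every $n$, therefore
read
\begin{align*}
\Pi(1,\lambda)&=\lambda_*, &
\Pi(\Sigma(\mu,\mu'),\lambda)&=\Pi\bigl(\mu,(\Pi(\mu'_x,\lambda_{x,-}))_x\bigr),\\
\Pi(0,\lambda)&=1, &
\Pi(\mu+\tilde\mu,\lambda)&=
\Pi(\mu,\lambda|_X)\times\Pi(\tilde\mu,\lambda|_{\tilde X}).
\end{align*}
These are (M4), (M6), (A5) and (A6). Law (M5) holds because every $p_n^\mu$ is
normalized.
\end{proof}

\begin{remark}\label{nonadditive}
If $\cS$ is not additive, we make three changes. A sum structure consists only
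of $1$ and $\Sigma$, satisfying (M1)--(M3). We take $N=K$. We impose no
normalization on $\sum$-operations, while $\prod$-operations remain normalized.
Additivity of $\cS$ was used only in lemma~\ref{monoid}, and the verification of
(M1)--(M6) never uses $0$ or $+$. So the same proofs give a rigid and ample
species satisfying the multiplicative laws.
\end{remark}

\begin{theorem}\label{strict}
The class $\cS$ admits a universal family $\El\to\Omega$ with type formers
$1,\Sigma,\Pi$ which satisfy the multiplicative laws strictly. If $\cS$ is
additive, we may also require type formers $0$ and $+$ satisfying the additive
laws.
\end{theorem}

\begin{proof}
Take $\Omega=\Omega_M$, with $M$ as in proposition~\ref{M} or
remark~\ref{nonadditive}, and apply lemmas~\ref{classify} and~\ref{descend}.
\end{proof}

\section{Univalent subuniverses}\label{sub}

From here on, $\cE$ is a model category as in theorem~\ref{shulman}. We first
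observe that fibrancy and univalence do not depend on the choice of a universal
family.

\begin{lemma}\label{compare}
Let $W$ and $W'$ be universal for the same class of fibrations. If $W$ is
fibrant and univalent, then so is $W'$.
\end{lemma}

\begin{proof}
Let $J$ be the object of triples $(b,b',e)$ with $b\in W$, $b'\in W'$ and
$e:\El(b)\cong\El(b')$. By universality, both projections $J\to W$ and $J\to W'$
are trivial fibrations. So $J$ is fibrant, and $W'$ is fibrant as a retract
of $J$.

The two families have isomorphic pullbacks to $J$. The map $\Eq(J)\to\Eq(W)$ is
a pullback of $J\times J\to W\times W$, hence a trivial fibration, and likewise
for $W'$. By two out of three, the maps $W\to\Eq(W)$, $J\to\Eq(J)$ and
$W'\to\Eq(W')$ are all weak equivalences as soon as one of them is.
\end{proof}

Choose inaccessible cardinals $\kappa_0<\kappa_1<\cdots<\kappa_\infty$, larger
than the cardinality of $\cC$ and large enough for theorem~\ref{shulman}. Let
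$\Omega$ be the universe of theorem~\ref{strict} for the class
$\cS_{\kappa_\infty}$.

We equip $\Omega$ with identity types by Voevodsky's method
\cite[\S\S1.4, 2.3]{KL}, which applies to any universal family. The fibred path
object of $\El\to\Omega$ is classified by a map
$\mathsf{Id}:\El\times_\Omega\El\to\Omega$, and the eliminator is chosen once, in
the universal context.

\begin{proposition}\label{hierarchy}
There are subobjects $U_0\subset U_1\subset\cdots\subset\Omega$ and global
elements $u_i$ of $U_{i+1}$ such that:
\begin{itemize}
\item[-] $U_i$ is closed under the type formers of $\Omega$, including
$\mathsf{Id}$;
\item[-] $U_i$ is universal for $\cS_{\kappa_i}$, fibrant and univalent;
\item[-] $U_i$ has cardinality at most $\kappa_i$, and $\El(u_i)\cong U_i$.
\end{itemize}
\end{proposition}

\begin{proof}
We proceed by induction on $i$, and write $\kappa=\kappa_i$. Let
$\Omega'\subset\Omega$ consist of the elements $A\in\Omega(c)$, $c\in\cC$, for
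which the family $\El(A)$ over the representable presheaf $c$ is
$\kappa$-small. This is a subpresheaf, and it is closed under the type formers
because $\cS_\kappa$ is. For $A\in\Omega'(c)$ the presheaf $\El(A)$ has fewer
than $\kappa$ elements.

For a subpresheaf $W\subset\Omega'$ of cardinality at most $\kappa$, let $W^+$
be the subpresheaf generated by $W$ and by the following elements.
\begin{enumerate}
\item[(a)] The values of all type formers on arguments from $W$. For $\Sigma$
and $\Pi$, such an argument is an element $A\in W(c)$ together with a map
$\El(A)\to W$.
\item[(b)] Consider a generating monomorphism $S\subset T$, a $\kappa$-small
fibration $Y\to T$, and a code of $Y|_S$ in $W$. Since $\Omega$ is universal,
this code extends to a code of $Y$ in $\Omega$. For each isomorphism class of
such data we choose one extension, and add the image of the resulting map
$T\to\Omega$.
\end{enumerate}
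All these elements lie in $\Omega'$. Each datum in (a) or (b) involves fewer
than $\kappa$ elements of $W$. There are at most $\kappa^{<\kappa}=\kappa$ data,
so $W^+$ has cardinality at most $\kappa$.

Let $W_0$ be generated by $U_{i-1}$ and $u_{i-1}$, or empty if $i=0$. It lies in
$\Omega'$, because $U_{i-1}$ has cardinality at most $\kappa_{i-1}<\kappa$. Put
$W_{\alpha+1}=W_\alpha^+$, take unions at limit ordinals, and let
$U_i=W_\kappa$. This object has cardinality at most $\kappa$.

Since $\kappa$ is regular, every datum for $U_i$ is already a datum for some
$W_\alpha$ with $\alpha<\kappa$. By (a), $U_i$ is closed under the type formers.
By (b), for every $X\to\Gamma$ in $\cS_\kappa$ the map $K_{U_i}(X)\to\Gamma$ has
the right lifting property with respect to the generating monomorphisms, and so
it is trivial. The restriction of $\El$ to $U_i$ is a $\kappa$-small fibration.
Hence $U_i$ is universal for $\cS_\kappa$.

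Lemma~\ref{compare}, applied to $V_\kappa$ and $U_i$, shows that $U_i$ is
fibrant and univalent. In particular $U_i\to1$ belongs to $\cS_{\kappa_\infty}$,
so it has a code $u_i$ in $\Omega$. This code is put into $U_{i+1}$ at the next
step.
\end{proof}

\section{Models in $\infty$-toposes}

We can now assemble the models.

\begin{lemma}\label{additive}
For the injective model structure on simplicial presheaves, the classes
$\cS_\kappa$ are additive.
\end{lemma}

\begin{proof}
Let $S\to T$ be a trivial cofibration. It is objectwise a bijection on connected
components. If $S$ is empty then so is $T$, and hence $\emptyset\to\Gamma$ is a
fibration.

Let $X_1\to\Gamma$ and $X_2\to\Gamma$ be fibrations. A map $S\to X_1+X_2$ gives
a decomposition $S=S_1+S_2$. It extends uniquely to a decomposition $T=T_1+T_2$,
and each $S_j\to T_j$ is a trivial cofibration. We solve the lifting problem
separately on $T_1$ and $T_2$.
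\end{proof}

\begin{theorem}\label{main}
Assume that there are arbitrarily large inaccessible cardinals. Every
Grothendieck $\infty$-topos is presented by a model category which interprets
homotopy type theory with the multiplicative laws. In this interpretation $U_i$
classifies the $\kappa_i$-small fibrations. For an $\infty$-topos of presheaves,
the interpretation can be chosen to satisfy the additive laws as well.
\end{theorem}

\begin{proof}
Take $\cE$ as in theorem~\ref{shulman} and $\Omega$ as in section~\ref{sub}. A
type in context $\Gamma$ is a map $A:\Gamma\to\Omega$, and a term of $A$ is a
lift of $A$ to $\El$. Substitution is composition. The type formers satisfy the
required laws by theorem~\ref{strict} and, in the case of presheaves,
lemma~\ref{additive}.

We interpret the $i$-th universe by $u_i$. Its terms are the maps
$\Gamma\to U_i$, which are types through the inclusion $U_i\subset\Omega$. The
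type formers of $U_i$ are the restrictions of those of $\Omega$. So they satisfy
the laws, and they commute strictly with all the inclusions.

The fibrations that interpret $\Sigma$, $\Pi$ and identity types are isomorphic
to the usual ones. Function extensionality therefore holds by
theorem~\ref{shulman}, and the univalence axiom by proposition~\ref{hierarchy}.
\end{proof}

In particular, the pseudomonad and the pseudoalgebra of~\cite{AN} are strict for
the univalent universes $U_i$. In simplicial sets the type $0$ has no closed
term, so the theory with all twelve laws is consistent.

\section{Maximality of the laws}

In this last section we work inside homotopy type theory with both lists of
laws, and determine which polynomial identities can be added to it.

A \emph{polynomial} is an expression built from variables $X_1,\dots,X_r$ and
$0,1,+,\times$. We define \emph{normal forms} recursively. A normal form is a
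finite ordered sum of monomials, the empty sum being $0$. A \emph{monomial} is
either $1$, or $X_i\times t$ with $t$ a nonzero normal form.

Every polynomial is judgmentally equal to a normal form. For sums this follows
from (A1) and (A2). A product $t\times s$ of normal forms is $0$ if $t$ or $s$
is $0$, by (A3). Otherwise we distribute over the monomials of $t$ by (A4), and
use $1\times s\equiv s$ and $(X_i\times t')\times s\equiv X_i\times(t'\times s)$
recursively. Finally $X_i\equiv X_i\times1$.

For a polynomial $t$, let $t(2)$ be the type obtained by substituting $2=1+1$
for every variable. List its canonical elements as $t_1,\dots,t_m$, putting left
summands before right summands and ordering pairs lexicographically. Exchanging
the two elements of the $i$-th variable, in all its occurrences, permutes this
list. Call the resulting permutation $\pi_i$. The \emph{signature} of $t$ is
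$(m;\pi_1,\dots,\pi_r)$.

\begin{lemma}\label{signature}
A normal form is determined by its signature.
\end{lemma}

\begin{proof}
The list of a monomial $X_i\times t'$ consists of two nonempty halves. The
permutation $\pi_i$ exchanges them, while $\pi_j$ preserves them for $j\ne i$. A
nonempty initial segment stable under $\pi_i$ meets the second half. It
therefore contains the first half, and so it is the whole list.

It follows that, for any normal form, the initial segments stable under all the
$\pi_i$ are exactly those that end between two monomials, together with the
empty and the full segment. So the signature determines the sequence of
signatures of the monomials.

A monomial is $1$ if and only if $m=1$. Otherwise it is $X_i\times t'$, where $i$
is the unique index such that $\pi_i$ exchanges the halves. The signature of
$t'$ is then obtained by reducing positions modulo $m/2$. We conclude by
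induction on $m$.
\end{proof}

\begin{theorem}\label{max}
Let $t$ and $s$ be polynomials. Either the equation
\[
X_1,\dots,X_r:U_0\ \vdash\ t\equiv s:U_0
\]
follows from the laws of definition~\ref{laws}, or adding it to the theory
produces a closed term of the empty type.
\end{theorem}

\begin{proof}
We may assume that $t$ and $s$ are distinct normal forms. By
lemma~\ref{signature}, their signatures $(m;\pi_i)$ and $(m';\pi'_i)$ differ.
Add the equation $t\equiv s$.

Write $\underline m=1+(1+\cdots+0)$ for the sum of $m$ copies of $1$, with
canonical elements $c_1,\dots,c_m$. Normalization gives
$t(2)\equiv\underline m$. The canonical maps of (M1)--(M3) and (A1)--(A4)
preserve the order of the canonical elements, and they are judgmentally
identities. Hence $t_j\equiv c_j$ for all $j$. The same applies to $s$.

We obtain $\underline m\equiv\underline{m'}$, which yields a term of $0$ if
$m\ne m'$. Suppose that $m=m'$, and choose $i$ and $j$ with
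$\pi_i(j)\ne\pi'_i(j)$. Let $F,G:U_0\to U_0$ be the families obtained from $t$
and $s$ by substituting $2$ for all variables except $X_i$. Then $F\equiv G$.

By path induction, transport in $F$ along a path $q$ in $U_0$ is homotopic to
the map that applies the equivalence defined by $q$ at every occurrence of
$X_i$. The same holds for $G$. By univalence there is a loop $q$ at $2$ whose
equivalence exchanges the two elements. We get paths in $\underline m$
\[
c_{\pi_i(j)}=\mathsf{transport}^F(q,c_j)\equiv
\mathsf{transport}^G(q,c_j)=c_{\pi'_i(j)} .
\]
A path between distinct canonical elements of $\underline m$ yields a term
of $0$.
\end{proof}

\begin{corollary}\label{tarski}
Each of the following equations, for $X,Y,Z:U_0$, is inconsistent with the laws
of definition~\ref{laws}:
\begin{gather*}
X+Y\equiv Y+X,\qquad X\times Y\equiv Y\times X,\qquad
X\times(Y+Z)\equiv X\times Y+X\times Z,\\
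(Z\to X\times Y)\equiv(Z\to X)\times(Z\to Y).
\end{gather*}
\end{corollary}

\begin{proof}
In the first three equations the two sides have distinct normal forms, so the
proof of theorem~\ref{max} applies. In the last one put $Z=1+1$. By (A6) and
(M4) it becomes $X\times Y\times X\times Y\equiv X\times X\times Y\times Y$,
whose sides again have distinct normal forms.
\end{proof}

\begin{remark}
Tarski's eleven high school identities all hold as isomorphisms of types,
see~\cite{FDB}. Read the product $xy$ as $Y\times X$, as one does for ordinals.
The eight identities that are true for ordinals are then judgmental in the
presheaf models of theorem~\ref{main}. The other three are the two commutative
laws and $(xy)^z=x^zy^z$, and by corollary~\ref{tarski} none of them can be
added.
\end{remark}

\begin{remark}
We do not obtain the additive laws in an arbitrary $\infty$-topos, since
coproducts of fibrations need not be fibrations after localization. We also do
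not decide whether $\Pi$ can distribute strictly over $\Sigma$ once the additive
laws are dropped.
\end{remark}

\end{document}
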